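\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Scattering of radial solutions to energy subcritical wave equation by decay of energy flux\footnote{MSC classes: 35L05, 35L71.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Shen on radial solutions to $\partial_t^2u-\Delta u=-|u|^{p-1}u$ with $3\le d\le 6$ and $1+4/(d-1)\le p<1+4/(d-2)$. Finite energy implies scattering outside every light cone, and a finite energy with weight $1+|x|^{\kappa_0}$, $\kappa_0=\frac{4-(d-2)(p-1)}{p+1}$, implies scattering in the whole space. The free wave is obtained as a weak limit. The energy it misses equals the limit of the energy flux through late light cones, and this flux is estimated by one multiplier and Hardy's inequality along the cone. No radiation field is needed.
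\end{abstract}

\section{Introduction}

\subsection{Background}

The subject of this paper is the long time behaviour of real-valued radial solutions to
\[
 \left\{\begin{array}{ll} \partial_t^2 u - \Delta u = - |u|^{p-1}u, & (x,t) \in \Rm^d \times \Rm; \\
 (u,u_t)|_{t=0} = (u_0,u_1). & \end{array}\right.\quad (CP1)
\]
The dimension and the exponent always satisfy
\begin{equation}\label{range}
 3\le d\le 6,\qquad 1+\frac{4}{d-1}\le p<1+\frac{4}{d-2}.
\end{equation}
We write $e=\frac12|\nabla u|^2+\frac12|u_t|^2+\frac1{p+1}|u|^{p+1}$ for the energy density. The conserved energy and the weighted energy of the data are
\[
 E=\int_{\Rm^d}e(x,t)\,dx,\qquad E_\kappa=\int_{\Rm^d}(1+|x|^\kappa)\,e(x,0)\,dx .
\]

\paragraph{Scattering with weighted energy} Without symmetry, scattering was proved for $\kappa=2$ by Ginibre-Velo \cite{GVconf}, for suitable $\kappa>1$ by Yang \cite{yang}, and for suitable $\kappa<1$ by Shen \cite{shenhd}. Radial data may decay more slowly. In dimension 3, Shen \cite{shen3d} treated $\kappa>\frac{5-p}{p+1}$ and reached the endpoint in \cite{sheninward}. He obtained the results for the whole range \eqref{range} in \cite{shen}; these are Theorems \ref{main 1} and \ref{main 2} below. Miao-Shen-Zhao \cite{MSZ} later added an inverse square potential, and Li-Shen \cite{LS} considered subconformal exponents.

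\paragraph{Earlier proofs} The argument of \cite{shen} has three parts, and the same tools are used in \cite{LS,MSZ}. First, the limits of $(\partial_t\mp\partial_r)(r^{(d-1)/2}u)$ along characteristic lines are constructed, with a rate of convergence. Second, the theory of radiation fields \cite{friedlander,DKM} produces a free wave with the same limit; it approximates $u$ up to a distance $ct^{1-\kappa_0}$ behind the light cone. Third, the Morawetz inequality of Perthame-Vega \cite{PV} shows that little energy lags further behind.

A different proof of exterior scattering is given by Shen \cite{shenext}. It needs no symmetry and covers $3\le d\le5$, $1+6/d<p<1+4/(d-2)$. It combines energy flux, a decomposition of the solution, Strichartz estimates and radiation fields.

\subsection{The main idea}

Let $\Phi(\eta)$ be the energy flux of $u$ through the cone $t-|x|=\eta$. We make two observations.

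\paragraph{The free wave is a weak limit} Let $\phi_T$ be the free wave that has the same data as $u$ at time $T$. The energy identity shows that $\phi_T$ approximates $u$ outside a given cone if $T$ is large. The error of approximation is a convex continuous function of the free wave. It therefore vanishes at any weak limit point $\tilde u$ of the family $\phi_T$. Moreover, the energy that $\tilde u$ misses is $\lim_{\eta\to+\infty}\Phi(\eta)$.

\paragraph{The flux is a one-dimensional quantity} If $W(r)=r^{\frac{d-1}{2}}u(r,r+\eta)$, then Hardy's inequality gives
\[
 \Phi(\eta)\lesssim\int_0^\infty|W'|^2dr+\left(\int_0^\infty r^{\kappa_0}|W'|^2dr\right)^{\frac{p+1}{2}} .
\]
Here $\kappa_0$ is the exponent dictated by scaling on the half line. When $E_{\kappa_0}$ is finite, a single multiplier shows that both integrals tend to zero as $\eta\to+\infty$. The endpoint is thus reached directly.

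\paragraph{Origin of the ingredients} The multiplier $f(t+r)(\partial_t+\partial_r)$ is the one behind the weighted Morawetz estimates of \cite{sheninward,shenhd}. It is a relative of the $r$-weighted multiplier of Dafermos-Rodnianski \cite{DR}, which Yang \cite{yang} used to prove flux decay for (CP1) when $\kappa>1$. Truncated linear weights combined with dominated convergence appear in \cite{LS}. The idea of placing the nonlinearity in $L^1L^2$ of a cone shell by means of the flux is taken from \cite{shenext}. Weak limits are a customary candidate for the scattering profile, see for instance \cite{DKM}. What I have not found in earlier work is the convexity argument, which replaces radiation fields, and the above estimate of $\Phi(\eta)$, which replaces the convergence rates and the analysis of the lagging energy.

\subsection{Main Results}

A free wave is a solution of $\partial_t^2\phi-\Delta\phi=0$ with data in $\dot H^1\times L^2$. Its energy is $\frac12\|\nabla_{x,t}\phi(\cdot,t)\|_{L^2}^2$, where $\nabla_{x,t}=(\nabla,\partial_t)$.

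\begin{theorem}[Finite energy; Shen \cite{shen}]\label{main 1}
Assume \eqref{range}. For every radial solution $u$ to (CP1) with $E<+\infty$ there is a radial free wave $\tilde u$, of energy $\tilde E\le E$, with the following properties.
\begin{itemize}
\item[(a)] For each $\eta\in\Rm$,
\[
 \lim_{t\to+\infty}\int_{|x|>t-\eta}|\nabla_{x,t}(u-\tilde u)(x,t)|^2dx=0 .
\]
\item[(b)] $\|\nabla_{x,t}(u-\tilde u)(\cdot,t)\|_{L^2(\Rm^d)}\to0$ as $t\to+\infty$ if and only if $\tilde E=E$.
\end{itemize}
The corresponding statement holds as $t\to-\infty$.
\end{theorem}

\begin{theorem}[Weighted energy; Shen \cite{shen}]\label{main 2}
Assume \eqref{range}. If $u$ is a radial solution to (CP1) and $E_\kappa<+\infty$ for some
\[
 \kappa\ge\kappa_0\doteq\frac{4-(d-2)(p-1)}{p+1},
\]
then $u$ scatters in $\dot H^1\times L^2$ as $t\to+\infty$ and as $t\to-\infty$.
\end{theorem}

\begin{remark}
We obtain part (b) from the identity
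\begin{equation}\label{defect}
 \lim_{t\to+\infty}\frac12\|\nabla_{x,t}(u-\tilde u)(\cdot,t)\|_{L^2}^2=E-\tilde E=\lim_{\eta\to+\infty}\Phi(\eta).
\end{equation}
\end{remark}

\begin{remark}
The proofs quote only the Cauchy theory of (CP1), the one-dimensional Hardy inequality and basic facts about weak convergence. In particular, we need no dispersive estimate or representation formula for free waves, and Strichartz estimates serve only to construct the solution.
\end{remark}

\subsection{Structure of this paper}

Section 2 contains notations, elementary inequalities and the energy flux formula. In Section 3 we estimate the flux through late cones. Section 4 constructs the free wave and proves both theorems. Since $u(x,-t)$ is also a solution, only positive times are considered.

\section{Preliminary Results}

\subsection{Notations}

Radial functions are written as functions of $r=|x|$, and $c_d$ is the area of $\mathbb S^{d-1}$. Constants implied by $\lesssim$ depend only on $d$, $p$, $\kappa$ and the indicated subscripts. We put $D=\partial_t+\partial_r$ and
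\[
 \lambda=\frac{(d-1)(d-3)}{4},\qquad a=\frac{(d-1)(p-1)}{2},\qquad b=\frac{4a}{p+3}.
\]
By \eqref{range} we have $a\ge2$, $p<5$ and $2a<p+3$. Hence
\begin{equation}\label{exponents}
 b>1,\qquad \kappa_0=1-\frac{2(a-1)}{p+1}\in(0,1).
\end{equation}

\subsection{Technical Lemmata}

The first lemma is a version of the radial estimate of Strauss \cite{strauss}.

\begin{lemma}\label{pointwise}
A radial function $\varphi\in\dot H^1(\Rm^d)$ satisfies
\[
 |\varphi(r)|\lesssim r^{-\frac{d-2}{2}}\|\nabla\varphi\|_{L^2},\qquad
 |\varphi(r)|^{\frac{p+3}{2}}\lesssim r^{-(d-1)}\|\varphi\|_{L^{p+1}}^{\frac{p+1}{2}}\|\nabla\varphi\|_{L^2}.
\]
In particular, a radial solution to (CP1) with energy $E$ obeys $|u(r,t)|^{p-1}\lesssim_E r^{-b}$.
\end{lemma}
\begin{proof}
The function $\varphi$ is locally absolutely continuous on $(0,\infty)$ and vanishes at infinity. Apply the Cauchy-Schwarz inequality to the right hand sides of
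\[
 |\varphi(r)|\le\int_r^\infty|\varphi'|\,ds,\qquad
 |\varphi(r)|^{\frac{p+3}{2}}\le\frac{p+3}{2r^{d-1}}\int_r^\infty|\varphi|^{\frac{p+1}{2}}|\varphi'|\,s^{d-1}ds.\qedhere
\]
\end{proof}

\begin{lemma}[Hardy's inequality, {\cite[Theorem 330]{HLP}}]\label{hardy}
Let $h$ be locally absolutely continuous on $(0,\infty)$. Suppose that either $\alpha<1$ and $h(0^+)=0$, or $\alpha>1$ and $h(+\infty)=0$. Then
\[
 \int_0^\infty r^{\alpha-2}h^2\,dr\le\frac{4}{(\alpha-1)^2}\int_0^\infty r^{\alpha}|h'|^2\,dr .
\]
\end{lemma}

The exponent $\kappa_0$ enters through the following classical Hardy-Sobolev inequality.

\begin{lemma}\label{sobolev}
If $h$ is locally absolutely continuous on $(0,\infty)$ and $h(0^+)=0$, then
\[
 \int_0^\infty r^{-a}|h|^{p+1}dr\lesssim A^{\frac{p+1}{2}},\qquad A\doteq\int_0^\infty r^{\kappa_0}|h'|^2dr .
\]
\end{lemma}
\begin{proof}
Cauchy-Schwarz gives $h(r)^2\lesssim Ar^{1-\kappa_0}$. By \eqref{exponents}, $(1-\kappa_0)\frac{p-1}{2}-a=\kappa_0-2$. Thus $r^{-a}|h|^{p+1}\lesssim A^{\frac{p-1}{2}}r^{\kappa_0-2}h^2$, and Lemma \ref{hardy} applies with $\alpha=\kappa_0$.
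\end{proof}

\subsection{Local theory and global existence}

We use the standard notion of solution, which is also that of \cite{shen}; see \cite{GVcauchy,GVstr,LiSo}. Under \eqref{range}, data in $(\dot H^1\cap L^{p+1})\times L^2$ give a unique global solution with
\[
 (u,u_t)\in C(\Rm;\dot H^1\times L^2),\qquad u\in L^{\frac{2p}{(d-2)p-d}}_{loc}(\Rm;L^{2p})\subset L^p_{loc}(\Rm;L^{2p}).
\]
Its energy is conserved, and it is radial if the data are. Note that $|u|^{p-1}u\in L^1_{loc}L^2$. Also $u\in C(\Rm;L^{p+1})$, because $u-u_0$ is continuous in time with values in $L^2\cap L^{2d/(d-2)}$.

To treat free waves and nonlinear solutions together we consider
\[
 \partial_t^2u-\Delta u+\mu|u|^{p-1}u=0,\qquad\mu\in\{0,1\}.\quad\hbox{(WAVE)}
\]
For this equation the term $\frac{1}{p+1}|u|^{p+1}$ in $e$, $E$ and $E_\kappa$ is multiplied by $\mu$.

\subsection{Energy Flux Formula}

For a radial function $z$ and $\eta\le t_1\le t_2$, define the exterior energy and the flux by
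\begin{align*}
 X_\mu[z](\eta;t)&=\int_{|x|>t-\eta}\left(\frac12|\nabla_{x,t}z|^2+\frac{\mu}{p+1}|z|^{p+1}\right)(x,t)\,dx,\\
 Y_\mu[z](\eta;t_1,t_2)&=c_d\int_{t_1}^{t_2}\left(\frac12|Dz|^2+\frac{\mu}{p+1}|z|^{p+1}\right)(t-\eta,t)\,(t-\eta)^{d-1}dt .
\end{align*}
Here $Dz(t-\eta,t)=\frac{d}{dt}z(t-\eta,t)$ is the derivative along the cone. We recall the usual energy identity, together with the approximation argument that will be needed again in Section 3.

\begin{proposition}\label{flux formula}
Let $z$ be radial, $(z,z_t)\in C(\Rm;\dot H^1\times L^2)$ and
\[
 \partial_t^2z-\Delta z+\mu|z|^{p-1}z=H\in L^1_{loc}L^2.
\]
If $\mu=1$, assume also $z\in C(\Rm;L^{p+1})\cap L^p_{loc}L^{2p}$. Then $r\mapsto z(r,r+\eta)$ is locally absolutely continuous on $(0,\infty)$, and
\begin{equation}\label{energy identity}
 X_\mu[z](\eta;t_2)+Y_\mu[z](\eta;t_1,t_2)=X_\mu[z](\eta;t_1)+\int_{t_1}^{t_2}\!\int_{|x|>t-\eta}Hz_t\,dx\,dt .
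\end{equation}
\end{proposition}
\begin{proof}
For smooth $z$, multiply the equation by $z_t$ and use the divergence theorem. As the energy is finite, the boundary terms on $|x|=\rho$ vanish along a sequence $\rho\to+\infty$.

In general, let $z^\eps$ be a space-time mollification of $z$ with a kernel radial in $x$. Then $z^\eps\to z$ in the spaces listed in the hypotheses, locally in time. Hence $z^\eps$ solves the same equation with a source $H^\eps\to H$ in $L^1_{loc}L^2$. By Lemma \ref{pointwise}, $z^\eps\to z$ locally uniformly in $r>0$. Identity \eqref{energy identity} for $z^\eps-z^{\eps'}$, with $\mu=0$, shows that $Dz^\eps$ converges in $L^2(r^{d-1}dr)$ on bounded parts of the cone. This gives the absolute continuity and allows us to pass to the limit. Near the vertex the potential term is dominated by $Cr^{d-1-(d-2)(p+1)/2}$, which is integrable by \eqref{range}.
\end{proof}

For a radial finite-energy solution $u$ to (WAVE), the total flux in positive times is
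\[
 \Phi(\eta)\doteq Y_\mu[u](\eta;\max\{\eta,0\},+\infty).
\]
Identity \eqref{energy identity} with $H=0$ gives
\begin{equation}\label{flux facts}
 \Phi(\eta)\le E\quad(\eta\in\Rm),\qquad\qquad \Phi(\eta)=\lim_{t\to+\infty}\int_{|x|<t-\eta}e(x,t)\,dx\quad(\eta\ge0).
\end{equation}

\section{Decay of Energy Flux}

Let $u$ be a radial finite-energy solution to (WAVE), and set
\[
 w=r^{\frac{d-1}{2}}u,\qquad v=Dw,\qquad W_\eta(r)=w(r,r+\eta),\qquad
 V(r,w)=\frac{\lambda w^2}{2r^2}+\frac{\mu|w|^{p+1}}{(p+1)r^a}.
\]
The equation becomes $(\partial_t-\partial_r)v=-V_w(r,w)$. We also write
\[
 G(r,t)=V(r,w(r,t))=\frac\lambda2r^{d-3}u^2+\frac{\mu}{p+1}r^{d-1}|u|^{p+1},\qquad q=\frac12v^2+G .
\]
Note that $W_\eta'(r)=v(r,r+\eta)$, and that $W_\eta(0^+)=0$ by Lemma \ref{pointwise}. Lemma \ref{hardy} with $\alpha=d-1+\kappa$ shows that
\begin{equation}\label{q bound}
 \int_0^\infty q(r,t)\,dr\lesssim E,\qquad\int_0^\infty r^\kappa q(r,0)\,dr\lesssim E_\kappa\quad(\kappa\ge0).
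\end{equation}

\subsection{A weighted estimate on light cones}

\begin{proposition}\label{weighted}
If $0\le\kappa<1$ and $E_\kappa<+\infty$, then
\[
 \lim_{\eta\to+\infty}\int_0^\infty(\eta+r)^\kappa\left(|W_\eta'(r)|^2+G(r,\eta)\right)dr=0 .
\]
\end{proposition}
\begin{proof}
Fix $\eta,n>0$ and let $f(s)=\min\{\eta^{\kappa-1}s,\,s^\kappa,\,n\}$ for $s\ge0$. This function is bounded, Lipschitz and concave, and $f(0)=0$. Thus $f'(s)\le f(s)/s$.

Suppose first that $u$ is smooth. The equation gives
\[
 (\partial_t-\partial_r)\frac{v^2}{2}+(\partial_t+\partial_r)G=-V_wv+(V_wv+V_r)=V_r\le-\frac{2G}{r},
\]
where we used $\lambda\ge0$ and $a\ge2$. We multiply by $f=f(t+r)$. Since $(\partial_t-\partial_r)f=0$ and $(\partial_t+\partial_r)f=2f'$, we get
\[
 \partial_t(fq)+\partial_r\left(f\Big(G-\frac{v^2}{2}\Big)\right)\le2\left(f'-\frac fr\right)G\le0 .
\]
Let $T\ge\eta$ and integrate over the region $0<t<T$, $r>\max\{0,t-\eta\}$. On the axis $G$ vanishes (recall that $\lambda=0$ if $d=3$), so the axis contributes $\frac12\int_0^\eta fv^2dt\ge0$ to the left hand side. The line $r=t-\eta$ contributes $\int_\eta^Tfv^2dt$. By \eqref{q bound} there is no contribution from $r=+\infty$. Therefore
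\begin{equation}\label{multiplier}
 \int_{T-\eta}^\infty f(T+r)q(r,T)\,dr+\int_0^{T-\eta}f(\eta+2r)|W_\eta'(r)|^2dr\le\int_0^\infty f(r)q(r,0)\,dr .
\end{equation}

For general $u$ we apply this computation to the mollifications $u^\eps$ from the proof of Proposition \ref{flux formula}. Their source $H^\eps$ adds the term $\iint fr^{\frac{d-1}{2}}H^\eps v^\eps\,dr\,dt$ to the right hand side. By \eqref{q bound} it is $\lesssim_E n\|H^\eps\|_{L^1([0,T];L^2)}\to0$. The integrals of $q^\eps$ converge by Hardy's inequality, and $(W_\eta^\eps)'\to W_\eta'$ in $L^2_{loc}(0,\infty)$. So \eqref{multiplier} holds for $u$.

Now let $n\to+\infty$. Then $f(s)$ increases to $s^\kappa$ for $s\ge\eta$. Taking $T=\eta$ for the first term of \eqref{multiplier} and $T\to+\infty$ for the second, we obtain
\[
 \int_0^\infty(\eta+r)^\kappa\left(|W_\eta'(r)|^2+G(r,\eta)\right)dr\le2\int_0^\infty\min\{\eta^{\kappa-1}r,\,r^\kappa\}\,q(r,0)\,dr .
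\]
Since $\kappa<1$, the right hand side tends to zero as $\eta\to+\infty$, by \eqref{q bound} and dominated convergence.
\end{proof}

\subsection{Flux through late cones}

Parts (i) and (ii) below are known, see \cite{shenhd} and \cite{DKM} respectively. Here they follow from the same estimate as part (iii).

\begin{corollary}\label{decay}
Let $u$ be a radial finite-energy solution to (WAVE).
\begin{itemize}
\item[(i)] If $\mu=1$, then $\|u(\cdot,t)\|_{L^{p+1}}\to0$ as $t\to+\infty$.
\item[(ii)] If $\mu=0$, then $\Phi(\eta)\to0$ as $\eta\to+\infty$.
\item[(iii)] If $\mu=1$ and $E_{\kappa_0}<+\infty$, then $\Phi(\eta)\to0$ as $\eta\to+\infty$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) is contained in Proposition \ref{weighted} with $\kappa=0$. Next, for $\eta>0$,
\begin{align*}
 \Phi(\eta)&=c_d\int_0^\infty\left(\frac12\Big|W_\eta'-\frac{d-1}{2r}W_\eta\Big|^2+\frac{\mu|W_\eta|^{p+1}}{(p+1)r^a}\right)dr\\
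 &\lesssim\int_0^\infty|W_\eta'|^2dr+\mu\left(\int_0^\infty r^{\kappa_0}|W_\eta'|^2dr\right)^{\frac{p+1}{2}},
\end{align*}
by Lemma \ref{hardy} with $\alpha=0$ and Lemma \ref{sobolev}. Proposition \ref{weighted} now gives (ii) with $\kappa=0$, and (iii) with $\kappa=\kappa_0$.
\end{proof}

\section{Global behaviour of solutions}

From now on $u$ is a radial solution to (CP1) with finite energy $E$, and $F=-|u|^{p-1}u$.

\subsection{Scattering outside a light cone}

Let $\mathcal F$ be the Hilbert space of radial free waves, with the time-independent norm $\|\nabla_{x,t}\phi(\cdot,t)\|_{L^2}$. Let $\phi_T\in\mathcal F$ have the same data as $u$ at time $T$, so that $\|\phi_T\|_{\mathcal F}\le\sqrt{2E}$. For $\phi\in\mathcal F$ put
\[
 N_\eta(\phi)=\limsup_{t\to+\infty}\|\nabla_{x,t}(u-\phi)(\cdot,t)\|_{L^2(|x|>t-\eta)} .
\]

\begin{lemma}\label{approximation}
For every $\eta>0$ we have $N_\eta(\phi_T)\to0$ as $T\to+\infty$.
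\end{lemma}
\begin{proof}
Fix $R>0$ and let $T\ge2\eta$. Define
\[
 S(t)=\{x:t-\eta<|x|<t+R\},\qquad P(t)=\int_{S(t)}|u(x,t)|^{p+1}dx .
\]
The shell formed by the sets $S(t)$ is a union of cones, so \eqref{flux facts} gives
\[
 \int_T^\infty P(t)\,dt\le(p+1)\int_{-R}^\eta\Phi(\eta')\,d\eta'\le(p+1)(R+\eta)E .
\]
For $t\ge T$ we have $|x|\ge t/2$ on $S(t)$, so $\|F(\cdot,t)\|_{L^2(S(t))}^2\lesssim_Et^{-b}P(t)$ by Lemma \ref{pointwise}. Since $b>1$, Cauchy-Schwarz yields
\begin{equation}\label{shell}
 \int_T^\infty\|F(\cdot,t)\|_{L^2(S(t))}\,dt\lesssim_E(R+\eta)^{1/2}\,T^{-\frac{b-1}{2}} .
\end{equation}

The difference $z=u-\phi_T$ solves $\partial_t^2z-\Delta z=F$, has zero data at time $T$, and satisfies $\|z_t(\cdot,t)\|_{L^2}\le2\sqrt{2E}$. By \eqref{energy identity}, for $t\ge T$,
\begin{equation}\label{split}
 X_0[z](\eta;t)\le\int_T^t\!\int_{S(s)}Fz_t\,dx\,ds+\int_T^t\!\int_{|x|>s+R}Fz_t\,dx\,ds .
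\end{equation}
The first term is controlled by \eqref{shell}. By \eqref{energy identity} on the cone $|x|=t+R$, the second term equals
\[
 Q[z]\doteq X_0[z](-R;t)+Y_0[z](-R;T,t).
\]
As $Q$ is a nonnegative quadratic form, $Q[z]\le2Q[u]+2Q[\phi_T]$. Identity \eqref{energy identity}, applied to $u$ with $\mu=1$ and to $\phi_T$ with $\mu=0$, shows that both $Q[u]$ and $Q[\phi_T]$ are at most
\[
 X_1[u](-R;T)\le X_1[u](-R;0)=\int_{|x|>R}e(x,0)\,dx .
\]
Thus \eqref{split} gives
\[
 N_\eta(\phi_T)^2\lesssim_E(R+\eta)^{1/2}\,T^{-\frac{b-1}{2}}+\int_{|x|>R}e(x,0)\,dx .
\]
Let $T\to+\infty$ and then $R\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1} (a)]
Choose $T_k\to+\infty$ so that $\phi_{T_k}$ converges weakly to some $\tilde u\in\mathcal F$. Its energy satisfies $\tilde E\le E$. The function $N_\eta$ is convex and $1$-Lipschitz on $\mathcal F$, hence weakly lower semicontinuous. By Lemma \ref{approximation},
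\[
 N_\eta(\tilde u)\le\liminf_{k\to\infty}N_\eta(\phi_{T_k})=0,\qquad\eta>0 .
\]
Since $N_\eta$ is nondecreasing in $\eta$, we have $N_\eta(\tilde u)=0$ for all $\eta\in\Rm$.
\end{proof}

\subsection{Equivalent condition of scattering}

\begin{proof}[Proof of \eqref{defect} and Theorem \ref{main 1} (b)]
Let $\tilde\Phi$ be the flux of $\tilde u$ and fix $\eta>0$. By \eqref{flux facts} and Corollary \ref{decay} (i), as $t\to+\infty$,
\begin{equation}\label{inside}
 \frac12\int_{|x|<t-\eta}|\nabla_{x,t}u|^2dx\to\Phi(\eta),\qquad\frac12\int_{|x|<t-\eta}|\nabla_{x,t}\tilde u|^2dx\to\tilde\Phi(\eta).
\end{equation}
The same integrals over $|x|>t-\eta$ tend to $E-\Phi(\eta)$ and $\tilde E-\tilde\Phi(\eta)$. These two limits agree by part (a), so
\[
 \Phi(\eta)=E-\tilde E+\tilde\Phi(\eta).
\]
Corollary \ref{decay} (ii) says that $\tilde\Phi(\eta)\to0$ as $\eta\to+\infty$. This proves the second equality in \eqref{defect}.

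By part (a), \eqref{inside} and the triangle inequality, we also have
\[
 \limsup_{t\to+\infty}\left|\frac{1}{\sqrt2}\|\nabla_{x,t}(u-\tilde u)(\cdot,t)\|_{L^2(\Rm^d)}-\Phi(\eta)^{1/2}\right|\le\tilde\Phi(\eta)^{1/2}.
\]
Letting $\eta\to+\infty$ gives the first equality in \eqref{defect}, and with it part (b).
\end{proof}

\subsection{Scattering by energy decay}

\begin{proof}[Proof of Theorem \ref{main 2}]
Since $\kappa\ge\kappa_0$, we have $E_{\kappa_0}\le2E_\kappa<+\infty$. Corollary \ref{decay} (iii) gives $\Phi(\eta)\to0$ as $\eta\to+\infty$. By \eqref{defect}, $\|\nabla_{x,t}(u-\tilde u)(\cdot,t)\|_{L^2}\to0$ as $t\to+\infty$.
\end{proof}

\begin{remark}
The weighted hypothesis was used only through $\int_0^\infty r^{\kappa_0}q(r,0)\,dr<+\infty$. So forward scattering holds whenever $E$ and this weighted inward energy are finite. For $d=3$ this recovers the scattering statement of \cite{sheninward}.
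\end{remark}

\end{document}
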